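\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\DTC}{\mathrm{DTC}}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title[The deficit in tensorized Log-Sobolev inequalities]{The deficit in tensorized Log-Sobolev inequalities and mixtures of product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, with no loss in the dimension, the near-extremizers of every logarithmic Sobolev type inequality obtained by tensorization. They are mixtures, carrying little information, of measures close in relative entropy to product near-extremizers. The core of the paper is a structure theorem, with optimal constants, for the deficit in Han's inequality on an arbitrary product space. It strengthens a theorem of Austin. We deduce that Hellinger stability always tensorizes, and we obtain a sharp remainder term in Wu's inequality for Poisson measures and a dimension-free inverse theorem for the Loomis--Whitney inequality. The decomposition is explicit and comes from one sweep of the Gibbs sampler.
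\end{abstract}


\maketitle

\section{Introduction}
Logarithmic Sobolev inequalities are useful in high dimension because they pass to products with the same constant. This paper shows that their \emph{stability} passes to products as well. For any product reference measure, we reduce the study of measures with a small deficit to the same problem on the factors, with constants that depend neither on the factors nor on their number.

The model case is the inequality of Gross \cite{Gro75} for the standard Gaussian measure $\gamma_n$ on $\R^n$. Writing $H$ for the relative entropy and $I$ for the relative Fisher information, it says that the deficit
\[
\delta_{\gamma_n}(\mu)=\frac12 I(\mu|\gamma_n)-H(\mu|\gamma_n)
\]
is non-negative. Gozlan \cite{Goz22} discovered that the Mahler conjectures are equivalent to certain lower bounds on $\delta_{\gamma_n}$. Proofs of these conjectures have since been announced in \cite{OAI26a,OAI26b}. We do not use them, and we prove nothing new about volume products. Our subject is the other problem behind \cite{Goz22}: what does a bound on the deficit say about the measure?

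For $\gamma_n$, answers are known under a moment condition \cite{BGRS14}, under a Poincar\'e inequality \cite{FIL16}, and in Hellinger distance \cite{DEFFL25}. Eldan, Lehec and Shenfeld \cite{ELS20} observed that mixtures of a few extremizers always have a small deficit, and proposed to measure stability by the distance to such mixtures. We will see that this point of view is the right one on every product space.

Let us fix some notation. Throughout, $\X=\X_1\times\cdots\times\X_n$ is a product of Polish spaces and $\PP(\X)$ is the set of Borel probability measures on $\X$. For $x\in\X$ and $S\subset\{1,\ldots,n\}$ we set $x_S=(x_j)_{j\in S}$. We write $x_{<i}$, $x_{>i}$ and $x_{-i}$ when $S$ is $\{j<i\}$, $\{j>i\}$ and $\{j\neq i\}$. If $X$ has law $\mu$, then $\mu_i$ is the law of $X_i$, and $\mu_i(\,\cdot\,|x_S)$ is its conditional law given $X_S=x_S$. Mutual information is denoted by $\MI$.

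\begin{definition}[Tensorized inequalities]\label{def:tens}
For each $i$, let $m_i\in\PP(\X_i)$ and let $\I_i:\PP(\X_i)\to[0,+\infty]$ be a measurable functional such that $H(\,\cdot\,|m_i)\leq \I_i$. Set $m=m_1\otimes\cdots\otimes m_n$ and
\[
\I(\mu)=\sum_{i=1}^n\int \I_i\big(\mu_i(\,\cdot\,|x_{-i})\big)\,\mu(dx),\qquad \mu\in\PP(\X).
\]
The associated deficits are $\delta_{m_i}=\I_i-H(\,\cdot\,|m_i)$ and $\delta_m=\I-H(\,\cdot\,|m)$. They are defined on measures with finite relative entropy.
\end{definition}

The classical tensorization property is the inequality $\delta_m\geq0$ (see \cite{BLM13}). For $m_i=\gamma_1$ and $\I_i=\frac12I(\,\cdot\,|\gamma_1)$ one recovers $\delta_{\gamma_n}$.

\begin{definition}[Decompositions]
A \emph{decomposition} of $\mu\in\PP(\X)$ is a random element $\eta$ of $\PP(\X)$ with $\E\eta=\mu$. A \emph{product decomposition} of $\mu$ is a pair $(\eta,\xi)$, where $\eta$ is a decomposition of $\mu$ and $\xi=\xi_1\otimes\cdots\otimes\xi_n$ is a random product probability measure defined on the same probability space.
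\end{definition}

The complexity of a decomposition is measured by $\E H(\eta|\mu)$. This is the mutual information between $\eta$ and a sample drawn from it, and it is at most $\log N$ when $\eta$ takes $N$ values. Our first main result is the following.

\begin{theorem}\label{thm:deficit}
In the setting of Definition \ref{def:tens}, every $\mu$ with $\delta_m(\mu)<+\infty$ has a product decomposition $(\eta,\xi)$ such that
\begin{equation}\label{eq:main}
\delta_m(\mu)\geq \E\,\delta_m(\xi)+\max\left\{\E H(\eta|\xi),\ \frac12\,\E H(\eta|\mu)\right\}.
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\delta_m(\mu)\geq H(\mu\,|\,\E\xi)+\sum_{i=1}^n\E\,\delta_{m_i}(\xi_i).
\end{equation}
\end{theorem}

A few comments are in order.
\begin{itemize}
\item Nothing is assumed about the measures $m_i$, the form of the functionals $\I_i$, or their extremizers. The deficit does not have to be small.
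\item Mixtures cannot be avoided. When $\I$ is convex, as in all the examples below, every decomposition satisfies $\delta_m(\mu)\leq\E\,\delta_m(\eta)+\E H(\eta|\mu)$. For Gaussian mixtures this is \cite[Proposition 5]{ELS20}.
\item For Gross's inequality on $\{-1,1\}^n$, a measure on $\{-1,1\}$ with mean $a$ has $\I_i=1-\sqrt{1-a^2}$. Comparing power series gives $\delta_{m_i}\geq a^4/24$. So \eqref{eq:main2} yields $\delta_m(\mu)\geq H(\mu|\E\xi)+\frac1{24}\sum_i\E a_i^4$, where $a_i$ is the mean of $\xi_i$.
\end{itemize}

Theorem \ref{thm:deficit} comes from a result in which no reference measure appears. The \emph{total correlation} and the \emph{dual total correlation} of the law $\mu$ of $X$ are
\[
\TC(\mu)=H(\mu|\mu_1\otimes\cdots\otimes\mu_n),\qquad \DTC(\mu)=\sum_{i=1}^n\MI(X_i;X_{<i}|X_{>i}).
\]
The second quantity is the deficit in Han's inequality \cite{Han78}, and it is exactly what tensorization loses (see Lemma \ref{lem:DTC}):
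\begin{equation}\label{eq:split}
\delta_m(\mu)=\DTC(\mu)+\sum_{i=1}^n\E\,\delta_{m_i}\big(\mu_i(\,\cdot\,|X_{-i})\big).
\end{equation}

\begin{theorem}\label{thm:DTC}
Let $X$ have law $\mu\in\PP(\X)$, with $\DTC(\mu)<+\infty$.
\begin{itemize}
\item[(i)] There is a product decomposition $(\eta,\xi)$ of $\mu$ such that
\[
\E H(\eta|\mu)=\DTC(\mu)\qquad\text{and}\qquad \E H(\eta|\xi)=\DTC(\mu),
\]
and such that each $\xi_i$ has the same law as $\mu_i(\,\cdot\,|X_{>i})$.
\item[(ii)] There is a product decomposition $(\eta,\xi)$ of $\mu$ such that
\[
\E H(\eta|\mu)\leq2\,\DTC(\mu)\qquad\text{and}\qquad \E H(\eta|\xi)\leq\DTC(\mu),
\]
and such that each $\xi_i$ has the same law as $\mu_i(\,\cdot\,|X_{-i})$.
\end{itemize}
\end{theorem}

Neither constant in Item (i) can be lowered, even if the other is allowed to be arbitrarily large (Proposition \ref{prop:opt}).

The closest earlier result is due to Austin \cite[Theorem A]{Aus20}. Suppose that the factors have diameter at most $1$, and let $\bar d_n$ be the transport distance associated with the average of their metrics. Austin constructs a product decomposition with $\E H(\eta|\mu)\leq\DTC(\mu)$ and $\E\,\bar d_n(\eta,\xi)\leq2(\DTC(\mu)/n)^{1/3}$. Item (i) keeps the first bound and replaces the second by a dimension-free bound in relative entropy. Through Marton's inequality \cite{Mar86}, it gives in particular $\E\,\bar d_n(\eta,\xi)\leq(\DTC(\mu)/2n)^{1/2}$.

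We now state three applications. For probability measures $\alpha,\beta$, let $\rho(\alpha,\beta)=\int\sqrt{d\alpha\,d\beta}$, and let $d=\sqrt{2-2\rho}$ be the Hellinger distance.

\begin{corollary}\label{cor:hellinger}
In the setting of Definition \ref{def:tens}, let $c>0$ and let $\M_i\subset\PP(\X_i)$ be non-empty sets such that $\delta_{m_i}\geq c\,d^2(\,\cdot\,,\M_i)$ for all $i$. Let $\M$ be the set of product measures whose $i$-th factor lies in $\M_i$ for all $i$. Then
\[
\delta_m\geq\frac{c}{1+3c}\,d^2(\,\cdot\,,\M).
\]
\end{corollary}

For instance, the dimension-free Hellinger bound on $\delta_{\gamma_n}$ of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL25} follows from its own case $n=1$.

The second application needs no one-dimensional stability estimate at all. For $\theta\in[0,\infty)^n$, let $\pi_\theta$ be the law on $\N^n$ of independent Poisson variables with means $\theta_1,\ldots,\theta_n$. Fix $\sigma\in(0,\infty)^n$. Wu's inequality \cite{Wu00} states that $H(\mu|\pi_\sigma)\leq\I(\mu)$ for every probability measure $\mu=f\pi_\sigma$, where
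\begin{equation}\label{eq:Wu}
\I(\mu)=\sum_{i=1}^n\sigma_i\int\Psi\big(f(x+e_i),f(x)\big)\,\pi_\sigma(dx),\qquad \Psi(b,a)=b\log\frac ba-b+a.
\end{equation}
Here $(e_i)$ is the canonical basis, $\Psi(0,a)=a$, and $\Psi(b,0)=+\infty$ for $b>0$. Every $\pi_\theta$ is an equality case. A stability estimate under a convexity assumption on $f$ was obtained in \cite{ALS24}. The next result has no such assumption.

\begin{theorem}\label{thm:poisson}
Let $\mu\in\PP(\N^n)$ satisfy $\I(\mu)<+\infty$, and set $\delta=\I(\mu)-H(\mu|\pi_\sigma)$. There are a decomposition $\eta$ of $\mu$ and a random vector $\theta\in[0,\infty)^n$ such that $\E H(\eta|\mu)\leq\delta$ and $\E H(\eta|\pi_\theta)\leq\delta$. In particular,
\begin{equation}\label{eq:poisson}
H(\mu|\pi_\sigma)+H(\mu\,|\,\E\pi_\theta)\leq\I(\mu),
\end{equation}
and $\rho(\mu,\pi_{\theta_0})\geq e^{-\delta}$ for some deterministic $\theta_0$. The coefficient $1$ in front of $H(\mu\,|\,\E\pi_\theta)$ is optimal.
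\end{theorem}

The third application is geometric. Let $A$ be a non-empty finite subset of $\mathbb{Z}^n$, or a compact subset of $\R^n$ with positive volume, where $n\geq2$. Write $|\,\cdot\,|$ for cardinality or volume accordingly, and let $A_{-i}=\{x_{-i}:x\in A\}$. The Loomis--Whitney inequality \cite{LW49} reads $\prod_i|A_{-i}|\geq|A|^{n-1}$.

\begin{corollary}\label{cor:LW}
If $\prod_{i=1}^n|A_{-i}|\leq K|A|^{n-1}$, then there is a product set $B=B_1\times\cdots\times B_n$ with $|B|>0$ such that
\[
|A|\,|B|\leq K^3|A\cap B|^2.
\]
In particular, $|A\triangle B|\leq(K^3-1)|A|$.
\end{corollary}

Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY16} proved a linear bound on $|A\triangle B|$ for $K$ close to $1$, with a constant depending on $n$. Corollary \ref{cor:LW} removes this dependence and remains informative for large $K$. A fourth application, a remainder term for \cite[Theorem 2]{Goz22}, is given in Section \ref{sec:gauss}.

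It is natural to ask for a converse to Theorem \ref{thm:DTC}. Austin points out in \cite{Aus20} that a measure very close to a product can have a large $\DTC$, and leaves open which mixtures of near-products have a small one. Our last result settles this on finite sets, up to a universal factor. It also identifies the quantity that governs decompositions in relative entropy. For $X$ of law $\mu$, set
\[
F(\mu)=\sum_{i=1}^n\E H\big(\mu_i(\,\cdot\,|X_{-i})\,\big|\,\mu_i\big),\qquad J(\mu)=\frac1{2^n}\sum_{S\subset\{1,\ldots,n\}}\MI(X_S;X_{S^c}).
\]
Thus $F(\mu)$ plays the role of the Fisher information of $\mu$ relative to the product of its marginals, and $J(\mu)$ is the information across a random cut.

\begin{theorem}\label{thm:converse}
Suppose that the sets $\X_i$ are finite, and let $\mu\in\PP(\X)$. With infima taken over all decompositions $\eta$ of $\mu$,
\begin{align}
\DTC(\mu)&\leq\inf_\eta\,\E\big[H(\eta|\mu)+F(\eta)\big]\leq3\,\DTC(\mu),\label{eq:two1}\\
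J(\mu)&\leq\inf_\eta\,\E\big[H(\eta|\mu)+\TC(\eta)\big]\leq3\,J(\mu).\label{eq:two2}
\end{align}
Moreover, for every $\lambda\in(0,1)$ there is a decomposition $\eta$ with $\E H(\eta|\mu)\leq\DTC(\mu)/(1-\lambda)$, all of whose values satisfy
\begin{equation}\label{eq:AT}
\lambda H(\nu|\eta)\leq\sum_{i=1}^n\int H\big(\nu_i(\,\cdot\,|x_{-i})\,\big|\,\eta_i(\,\cdot\,|x_{-i})\big)\,\nu(dx),\qquad\forall\nu\ll\eta.
\end{equation}
\end{theorem}

Inequality \eqref{eq:AT} is approximate tensorization of entropy \cite{CMT15}. By the Herbst argument, it implies the bounded differences inequality for $\eta$, with the variance proxy of a product measure multiplied by $1/\lambda$. This part of the theorem should be compared with the decomposition at the heart of Austin's proof of the weak Pinsker property \cite[Theorem 7.1]{Aus18}. There the number of components is controlled, and most of them are concentrated down to a scale fixed in advance. Here the information is controlled, and all components are concentrated at all scales.

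Let us describe the idea behind Theorem \ref{thm:DTC}. Start from a sample $Z$ of $\mu$ and resample its coordinates one after the other, each according to its conditional law given the current values of the others. This is one sweep of the Gibbs sampler \cite{GG84}, and its output $X$ again has law $\mu$. On a finite space, the Shannon entropy $h$ of $X$ given $Z$ is $\sum_ih(X_i|X_{-i})$, so that $\MI(X;Z)=\DTC(\mu)$. On the other hand, $(X_i,Z_{>i})$ has the same law as $(X_i,X_{>i})$, and therefore
\[
\sum_{i=1}^nh(X_i|Z)\leq\sum_{i=1}^nh(X_i|X_{>i})=h(X)=h(X|Z)+\DTC(\mu).
\]
This says that the coordinates of $X$ are nearly independent given $Z$.

Earlier decompositions into near-products were obtained by other means. Austin conditions on a few coordinates in \cite{Aus20} and on an approximation of the gradient of the potential in \cite{Aus19}, while Eldan \cite{Eld18} uses stochastic localization. The identity \eqref{eq:DTC} below, which leads to \eqref{eq:split}, is known (see \cite{Aus19,Aus20}). The proof of Theorem \ref{thm:converse} is a variational form of the decrement argument of \cite{Aus18}, and it borrows the use of convex envelopes from information theory \cite{AGKN13,GN14}.

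The rest of the paper has three sections. Section \ref{sec:decomp} contains the proof of Theorem \ref{thm:DTC} and of its optimality. In Section \ref{sec:deficit} we deduce Theorem \ref{thm:deficit} and the applications. Section \ref{sec:converse} is devoted to Theorem \ref{thm:converse}.

\section{Decomposition results}\label{sec:decomp}
All random elements take values in Polish spaces. We freely use the chain rules for relative entropy and mutual information in this generality (see \cite{Pin64} or \cite[Part I]{Aus20}).

\subsection{Entropy with respect to a product measure}
Fix a product probability measure $m$ on $\X$. If $Y$ takes values in $\prod_{i\in S}\X_i$ and $Z$ is any random element, set
\[
h(Y|Z)=-\E H\Big(\Law(Y|Z)\,\Big|\,\bigotimes_{i\in S}m_i\Big)\in[-\infty,0].
\]
We write $h(Y)$ when $Z$ is constant. The following three facts will be used.
\begin{itemize}
\item[(a)] For disjoint sets of coordinates, $h(Y,Y'|Z)=h(Y|Z)+h(Y'|Y,Z)$.
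\item[(b)] One has $h(Y|Z,W)\leq h(Y|Z)$. When $h(Y|Z)$ is finite, the difference equals $\MI(Y;W|Z)$.
\item[(c)] Let $Y$ take values in $\X$, with $h(Y|Z)$ finite. Let $(g_z)$ be a jointly measurable family of probability densities with respect to $m$ such that $\log g_Z(Y)$ is integrable. Then
\[
\E H\big(\Law(Y|Z)\,\big|\,g_Z\,m\big)=-h(Y|Z)-\E\log g_Z(Y).
\]
\end{itemize}
The first two are chain rules. For the third, let $f_Z$ be the density of $\Law(Y|Z)$. Since $t\log t$ is bounded below, $\log f_Z(Y)$ is integrable, with mean $-h(Y|Z)$. Since $g_Z(Y)>0$ almost surely, the left-hand side equals $\E\log(f_Z/g_Z)(Y)$, which proves (c).

\begin{lemma}\label{lem:DTC}
Let $X$ have law $\mu$. Then $\TC(\mu)\leq(n-1)\DTC(\mu)$. If $H(\mu|m)<+\infty$, then $h(X_i|X_{-i})$ and $h(X_i|X_{>i})$ are finite for all $i$, and
\begin{equation}\label{eq:DTC}
\DTC(\mu)=h(X)-\sum_{i=1}^nh(X_i|X_{-i})=\sum_{i=1}^n\E H\big(\mu_i(\,\cdot\,|X_{-i})\,\big|\,m_i\big)-H(\mu|m).
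\end{equation}
In particular, \eqref{eq:split} holds.
\end{lemma}
\begin{proof}
By the chain rule,
\[
\TC(\mu)=\sum_j\MI(X_j;X_{>j})=\sum_{j<i}\MI(X_j;X_i|X_{>i})\leq\sum_i(i-1)\MI(X_{<i};X_i|X_{>i}),
\]
which gives the first claim. If $h(X)=-H(\mu|m)$ is finite, then (a) and (b) give
\[
h(X)\leq h(X_i|X_{-i})\leq h(X_i|X_{>i})\leq0.
\]
By (b), the $i$-th term in the definition of $\DTC(\mu)$ is $h(X_i|X_{>i})-h(X_i|X_{-i})$. By (a), $\sum_ih(X_i|X_{>i})=h(X)$. This proves \eqref{eq:DTC}. Inserting it into the definition of $\delta_m$ gives \eqref{eq:split}.
\end{proof}

\subsection{One sweep of the Gibbs sampler}
In this subsection we assume that $D:=\DTC(\mu)$ is finite, and we take $m=\mu_1\otimes\cdots\otimes\mu_n$. By Lemma \ref{lem:DTC}, $H(\mu|m)$ is finite.

Let $Z$ have law $\mu$. We construct $X_1,\ldots,X_n$ successively. Conditionally on $(Z,X_{<i})$, the variable $X_i$ is drawn from
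\begin{equation}\label{eq:Pi}
\Pi_i:=\mu_i(\,\cdot\,|X_{<i},Z_{>i}),
\end{equation}
that is, from the kernel $\mu_i(\,\cdot\,|x_{-i})$ evaluated at $x_{-i}=(X_{<i},Z_{>i})$.

\begin{lemma}\label{lem:sweep}
For $0\leq i\leq n$, the vector $Y^i=(X_1,\ldots,X_i,Z_{i+1},\ldots,Z_n)$ has law $\mu$. In particular, $X$ has law $\mu$. Moreover,
\begin{equation}\label{eq:sweep}
h(X_i|Z_{>i})=h(X_i|X_{>i}),\qquad h(X_i|X_{<i},Z)=h(X_i|X_{-i}),\qquad \MI(X;Z)=D.
\end{equation}
\end{lemma}
\begin{proof}
We have $Y^0=Z$. Suppose that $Y^{i-1}$ has law $\mu$. Then $Y^i_{-i}=Y^{i-1}_{-i}$ has the correct marginal law, and the conditional law of $Y^i_i$ given $Y^i_{-i}$ is $\mu_i(\,\cdot\,|Y^i_{-i})$. Hence $Y^i$ has law $\mu$.

The first identity in \eqref{eq:sweep} holds because $Y^i$ and $X$ have the same law. For the same reason $h(X_i|X_{<i},Z_{>i})=h(X_i|X_{-i})$. The second identity follows, since the conditional law of $X_i$ given $(X_{<i},Z)$ depends only on $(X_{<i},Z_{>i})$. Finally, by (a) and \eqref{eq:DTC},
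\[
h(X|Z)=\sum_{i=1}^nh(X_i|X_{<i},Z)=\sum_{i=1}^nh(X_i|X_{-i})=h(X)-D,
\]
which is the third identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DTC}]
(i) Set
\[
\eta=\Law(X|Z)\qquad\text{and}\qquad\xi=\bigotimes_{i=1}^n\mu_i(\,\cdot\,|Z_{>i}).
\]
Since $Z$ has law $\mu$, the factors of $\xi$ have the announced laws. By Lemma \ref{lem:sweep}, $\E\eta=\mu$ and $\E H(\eta|\mu)=\MI(X;Z)=D$.

Let $g_i(\,\cdot\,|z_{>i})$ be the density of $\mu_i(\,\cdot\,|z_{>i})$ with respect to $m_i$. The pair $(X_i,Z_{>i})$ has the same law as $(X_i,X_{>i})$. Hence $\log g_i(X_i|Z_{>i})$ is integrable, with mean $-h(X_i|X_{>i})$. Fact (c) then gives
\[
\E H(\eta|\xi)=-h(X|Z)+\sum_{i=1}^nh(X_i|X_{>i})=h(X)-h(X|Z)=D.
\]

(ii) The random measures $\Pi_i$ of \eqref{eq:Pi} have the required laws, but together they may reveal too much about $X$. We therefore resample them. Conditionally on $(X,Z)$, draw $\xi_1,\ldots,\xi_n$ independently, with $\xi_i\in\PP(\X_i)$ distributed according to $\Law(\Pi_i|X_i,Z)$. Then $(X_i,Z,\xi_i)$ has the same law as $(X_i,Z,\Pi_i)$. By Lemma \ref{lem:sweep},
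\begin{equation}\label{eq:joint}
(X_i,\xi_i)\quad\text{has the same law as}\quad\big(X_i,\mu_i(\,\cdot\,|X_{-i})\big).
\end{equation}
Set $\xi=\xi_1\otimes\cdots\otimes\xi_n$ and $\eta=\Law(X|\xi)$. Then $\E\eta=\mu$ and $\E H(\eta|\mu)=\MI(X;\xi)$.

Given $(X_i,Z)$, the variable $\xi_i$ is independent of $(X_{-i},\xi_{<i})$. Therefore
\[
\MI(X;\xi|Z)=\sum_i\MI(X;\xi_i|\xi_{<i},Z)\leq\sum_i\MI(X,\xi_{<i};\xi_i|Z)=\sum_i\MI(X_i;\xi_i|Z).
\]
Since $\Pi_i$ is a function of $(X_{<i},Z)$, fact (b) and \eqref{eq:sweep} give
\begin{align*}
\MI(X_i;\xi_i|Z)=\MI(X_i;\Pi_i|Z)&\leq h(X_i|Z)-h(X_i|X_{<i},Z)\\
&\leq h(X_i|Z_{>i})-h(X_i|X_{<i},Z)=h(X_i|X_{>i})-h(X_i|X_{-i}).
\end{align*}
Summing over $i$ yields $\MI(X;\xi|Z)\leq D$. It follows that
\[
\MI(X;\xi)\leq\MI(X;Z)+\MI(X;\xi|Z)\leq2D.
\]
In particular $h(X|\xi)$ is finite.

By \eqref{eq:joint}, $\xi_i$ almost surely has a density $G_i$ with respect to $m_i$. We choose this density as a jointly measurable function of the measure and of the point. By \eqref{eq:joint} again, $\log G_i(X_i)$ is integrable, with mean $-h(X_i|X_{-i})$. Fact (c) and \eqref{eq:DTC} now give
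\[
\E H(\eta|\xi)=-h(X|\xi)+\sum_{i=1}^nh(X_i|X_{-i})=\MI(X;\xi)-D\leq D.\qedhere
\]
\end{proof}

\subsection{Optimality of the constants}
\begin{proposition}\label{prop:opt}
Let $a,b\in[0,\infty)$. Suppose that every probability measure $\mu$ on a finite product of finite sets has a product decomposition with $\E H(\eta|\mu)\leq a\,\DTC(\mu)$ and $\E H(\eta|\xi)\leq b\,\DTC(\mu)$. Then $a\geq1$ and $b\geq1$.
\end{proposition}
\begin{proof}
Note first that $H(\eta|\xi)\geq\TC(\eta)$, because $\xi$ is a product measure.

Let $\mu$ be uniform on the two constant vectors of $\{0,1\}^n$, $n\geq2$, so that $\DTC(\mu)=\log2$. Let $s$ be the expected Shannon entropy of $\eta$. Then $\E H(\eta|\mu)=\log2-s$ and $\E\,\TC(\eta)=(n-1)s$. Hence $a\geq1-b/(n-1)$, and letting $n\to\infty$ gives $a\geq1$.

Next let $\mu(x)=(1+\ep x_1x_2)/4$ on $\{-1,1\}^2$, so that $\DTC(\mu)\sim\ep^2/2$ as $\ep\to0$. Set $u_i=\int x_i\,d\eta$ and $w=\int x_1x_2\,d\eta$. Pinsker's inequality gives $u_i^2\leq2H(\eta|\mu)$ and $(w-u_1u_2)^2\leq2\,\TC(\eta)$. Thus $\E|u_1u_2|=O(\ep^2)$, while $\E w=\ep$. Consequently
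\[
2b\,\DTC(\mu)\geq\big(\E[w-u_1u_2]\big)^2=\ep^2+O(\ep^3),
\]
and letting $\ep\to0$ gives $b\geq1$.
\end{proof}

\section{Lower bounds on the deficit of tensorized inequalities}\label{sec:deficit}
We will use the following consequence of Jensen's inequality: for all probability measures $\alpha,\beta,\eta$,
\begin{equation}\label{eq:affinity}
d^2(\alpha,\beta)\leq-2\log\rho(\alpha,\beta)\leq H(\eta|\alpha)+H(\eta|\beta).
\end{equation}
Indeed, when the right-hand side is finite, $\rho(\alpha,\beta)\geq\int\big(\frac{d\eta}{d\alpha}\frac{d\eta}{d\beta}\big)^{-1/2}\,d\eta$, and it remains to take logarithms.

\subsection{General product measures}
\begin{proof}[Proof of Theorem \ref{thm:deficit}]
By \eqref{eq:split}, $D=\DTC(\mu)$ is finite. Let $(\eta,\xi)$ be given by Theorem \ref{thm:DTC}(ii). Since $\xi$ is a product measure, $\delta_m(\xi)=\sum_i\delta_{m_i}(\xi_i)$. Since $\xi_i$ has the law of $\mu_i(\,\cdot\,|X_{-i})$, the identity \eqref{eq:split} becomes
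\begin{equation}\label{eq:exact}
\delta_m(\mu)=D+\E\,\delta_m(\xi).
\end{equation}
The two bounds of Theorem \ref{thm:DTC}(ii) give \eqref{eq:main}. Inequality \eqref{eq:main2} follows, because $H(\mu|\E\xi)\leq\E H(\eta|\xi)$ by joint convexity of the relative entropy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hellinger}]
Assume that $\delta_m(\mu)$ is finite and keep the notation above. By \eqref{eq:affinity}, $\E\,d^2(\mu,\xi)\leq3D$. The affinity $\rho$ is multiplicative on product measures, so $d^2$ is subadditive on them. Hence, by \eqref{eq:exact},
\[
\E\,d^2(\xi,\M)\leq\sum_{i=1}^n\E\,d^2(\xi_i,\M_i)\leq\frac{\delta_m(\mu)-D}{c}.
\]
The triangle inequality and the Cauchy--Schwarz inequality give
\[
d(\mu,\M)\leq\sqrt{3D}+\sqrt{\frac{\delta_m(\mu)-D}{c}}\leq\sqrt{\Big(3+\frac1c\Big)\delta_m(\mu)}.\qedhere
\]
\end{proof}

\subsection{The Gaussian case}\label{sec:gauss}
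Let $\lambda_{C_n}$ be the uniform measure on $\{-1,1\}^n$. Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$, where $V$ is convex, lower semicontinuous and even in each variable. Assume that $V$ is essentially continuous, meaning that its discontinuity points as a map into $\R\cup\{+\infty\}$ form an $\mathcal H^{n-1}$-null set. Let $\nu=(\nabla V)_\#\mu$ be the moment measure of $\mu$, and assume that $I(\mu|\gamma_n)$ is finite. From the unconditional inverse Santal\'o inequality, Gozlan \cite[Theorem 2]{Goz22} derived that
\[
R(\mu):=\delta_{\gamma_n}(\mu)-\frac12W_2^2(\nu,\lambda_{C_n})+\frac n2\log\Big(\frac{\pi e}{2}\Big)\geq0,
\]
where $W_2$ is the quadratic Wasserstein distance.

\begin{corollary}
Under these assumptions, $\mu$ has a product decomposition $(\eta,\xi)$ with even log-concave factors $\xi_i$ such that $\E H(\eta|\mu)\leq2R(\mu)$ and $\E H(\eta|\xi)\leq R(\mu)$. In particular, $R(\mu)\geq H(\mu|\E\xi)$.
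\end{corollary}
\begin{proof}
For $\mu$-almost every $x$, the measure $\mu_i(\,\cdot\,|x_{-i})$ is even and log-concave, has finite Fisher information, and has a continuous potential (see the proof of \cite[Lemma 5]{Goz22}). On the line, the derivative of this potential and the sign function are both non-decreasing, so they define an optimal coupling. The case $n=1$ of the inequality $R\geq0$ therefore gives
\[
\E\,\delta_{\gamma_1}\big(\mu_i(\,\cdot\,|X_{-i})\big)\geq\frac12\,\E\big(\partial_iV(X)-\operatorname{sign}X_i\big)^2-\frac12\log\Big(\frac{\pi e}2\Big).
\]
The vector of signs of $X$ has law $\lambda_{C_n}$, and $\nabla V(X)$ has law $\nu$. Summing over $i$ and using \eqref{eq:split}, we get $R(\mu)\geq\DTC(\mu)$. It remains to apply Theorem \ref{thm:DTC}(ii).
\end{proof}

\subsection{The Poisson case}
Since $\Psi$ is homogeneous of degree one, the functional \eqref{eq:Wu} is the tensorization of its one-dimensional versions, in the sense of Definition \ref{def:tens}. We will split each coordinate into many small ones. This leaves the deficit unchanged and forces the product measures of Theorem \ref{thm:DTC} to become Poisson in the limit.

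\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Write $\mu=f\pi_\sigma$. Since $H(\mu|\pi_\sigma)$ is finite and $\pi_\sigma$ has exponential moments, $\mu$ has a finite first moment. Since $\I(\mu)$ is finite, $f(s-e_i)>0$ whenever $f(s)>0$ and $s_i\geq1$.

\smallskip
\noindent\textit{First step.}
For $k\geq1$, let $m^k$ be the law on $\N^{nk}$ of independent Poisson variables indexed by the pairs $(i,j)$, $i\leq n$, $j\leq k$, with means $\sigma_i/k$. Let $T(x)=(\sum_jx_{ij})_{i\leq n}$ and $\mu^k=(f\circ T)\,m^k$. Since $T_\#m^k=\pi_\sigma$, we have $T_\#\mu^k=\mu$ and $H(\mu^k|m^k)=H(\mu|\pi_\sigma)$. Moreover, the functional \eqref{eq:Wu} of $\mu^k$ with respect to $m^k$ equals $\I(\mu)$. Hence $\mu^k$ has deficit $\delta$, and \eqref{eq:split} gives $\DTC(\mu^k)\leq\delta$.

Order the pairs $(i,j)$ arbitrarily, and let $(\eta^k,\xi^k)$ be the product decomposition of $\mu^k$ given by Theorem \ref{thm:DTC}(i). Relative entropy decreases under push-forward, so
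\begin{equation}\label{eq:k}
\E\,T_\#\eta^k=\mu,\qquad\E H(T_\#\eta^k|\mu)\leq\delta,\qquad\E H(T_\#\eta^k|T_\#\xi^k)\leq\delta.
\end{equation}

\smallskip
\noindent\textit{Second step.}
We show that $T_\#\xi^k$ is close to a Poisson law. Set
\[
p_{ij}=\xi^k_{ij}(\{1\}),\qquad q_{ij}=\xi^k_{ij}(\{2,3,\ldots\}),\qquad\theta^k_i=\sum_jp_{ij}.
\]
The Bernoulli and Poisson laws of mean $p$ are at total variation distance at most $p^2$. As in Le Cam's inequality \cite{LC60}, this gives
\begin{equation}\label{eq:lecam}
d_{\mathrm{TV}}\big(T_\#\xi^k,\pi_{\theta^k}\big)\leq\sum_{i,j}(p_{ij}^2+q_{ij}).
\end{equation}
Let $X$ have law $\mu^k$ and set $N=T(X)$, which has law $\mu$. Given $N$, the variable $X_{ij}$ is binomial with parameters $N_i$ and $1/k$. By dominated convergence, as $k\to\infty$,
\[
\sum_j\E q_{ij}=\sum_j\Prob(X_{ij}\geq2)\leq\E\min\big(N_i,N_i^2/k\big)\longrightarrow0.
\]

Let $P_{ij}$ be the conditional probability of $\{X_{ij}=1\}$ given all the other coordinates of $X$. The variable $p_{ij}$ is distributed as a conditional expectation of $P_{ij}$. Hence
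\[
\E p_{ij}^2\leq\E P_{ij}^2=\E\big[P_{ij}\mathbf 1_{\{X_{ij}=1\}}\big].
\]
On the event $\{X_{ij}=1\}$, the ratio of the conditional probabilities of the values $1$ and $0$ equals $\sigma_if(N)/(kf(N-e_i))$, and this ratio bounds $P_{ij}$ from above. Since $\Prob(X_{ij}=1|N)\leq N_i/k$, dominated convergence gives
\[
\sum_j\E p_{ij}^2\leq\E\left[\mathbf 1_{\{N_i\geq1\}}N_i\min\Big(1,\frac{\sigma_if(N)}{kf(N-e_i)}\Big)\right]\longrightarrow0.
\]
Thus the right-hand side of \eqref{eq:lecam} tends to $0$ in expectation.

\smallskip
\noindent\textit{Third step.}
The random measures $T_\#\eta^k$ all have mean $\mu$, so their laws form a tight family. The laws of the $\theta^k$ are tight too, because $\E\theta_i^k\leq\E N_i$. Along a subsequence, $(T_\#\eta^k,\theta^k)$ therefore converges in law to some pair $(\eta,\theta)$, and $\E\eta=\mu$. By the second step, $(T_\#\eta^k,T_\#\xi^k)$ converges in law to $(\eta,\pi_\theta)$ along the same subsequence.

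Relative entropy is non-negative and jointly lower semicontinuous, so \eqref{eq:k} gives $\E H(\eta|\mu)\leq\delta$ and $\E H(\eta|\pi_\theta)\leq\delta$. Joint convexity yields \eqref{eq:poisson}. Some realization satisfies $H(\eta|\mu)+H(\eta|\pi_\theta)\leq2\delta$, and \eqref{eq:affinity} then gives the bound on $\rho$.

\smallskip
\noindent\textit{Fourth step.}
It remains to prove optimality. Take $n=1$ and $\sigma=1$, and set $\varphi_s(x)=e^s(1-s)^x$. For $0<s<1/2$, the function $u=2\varphi_s-\varphi_{2s}-1$ is bounded, and
\[
\int u\,d\pi_t=-\big(e^{s(1-t)}-1\big)^2\leq0,\qquad\forall t\geq0,
\]
with equality at $t=1$. So $\mu=(1+\ep u)\pi_1$ is a probability measure for small $\ep>0$. By the variational formula for the relative entropy, every mixture $\beta$ of Poisson laws satisfies
\[
H(\mu|\beta)\geq\int\log(1+\ep u)\,d\mu-\log\int(1+\ep u)\,d\beta\geq H(\mu|\pi_1).
\]
On the other hand, $\int\varphi_s\varphi_t\,d\pi_1=e^{st}$ and $\varphi_s(x+1)-\varphi_s(x)=-s\varphi_s(x)$. A second order expansion in $\ep$ gives
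\[
\lim_{\ep\to0}\frac{\I(\mu)}{H(\mu|\pi_1)}=\frac{\int(u(x+1)-u(x))^2\,\pi_1(dx)}{\int u^2\,d\pi_1}=\frac{4s^2\big(e^{4s^2}-2e^{2s^2}+e^{s^2}\big)}{e^{4s^2}-4e^{2s^2}+4e^{s^2}-1}.
\]
This ratio tends to $2$ as $s\to0$, so the coefficient $1$ cannot be increased.
\end{proof}

\subsection{The Loomis--Whitney inequality}
\begin{proof}[Proof of Corollary \ref{cor:LW}]
Enclose $A$ in a discrete or continuous cube, and let $m$ be the uniform probability measure on this cube. The hypothesis and the conclusion are homogeneous, so all sizes may be computed with $m$ and its marginals.

Let $X$ have the uniform law $\mu$ on $A$. Then $h(X)=\log|A|$ and $h(X_{-i})\leq\log|A_{-i}|$. By \eqref{eq:DTC},
\[
\DTC(\mu)=\sum_{i=1}^nh(X_{-i})-(n-1)h(X)\leq\log K.
\]
Each conditional law $\mu_i(\,\cdot\,|X_{-i})$ is uniform on a set. So the measure $\xi$ of Theorem \ref{thm:DTC}(ii) is almost surely uniform on a product set $B$. Choose a realization with $H(\eta|\mu)+H(\eta|\xi)\leq3\log K$. Since $\rho(\mu,\xi)^2=|A\cap B|^2/(|A||B|)$, the first claim follows from \eqref{eq:affinity}.

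For the second claim, set $a=|A\setminus B|/|A\cap B|$ and $b=|B\setminus A|/|A\cap B|$. Then $(1+a)(1+b)\leq K^3$, so $a+b\leq K^3-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}
In this section $\X$ is finite. If $\Phi$ is a function on $\PP(\X)$, we write $\Phi(X)=\Phi(\Law(X))$ and $\Phi(X|U)=\E\,\Phi(\Law(X|U))$. Writing $\DTC$ and $J$ as linear combinations of entropies gives
\begin{align}
\DTC(X|U)&=\DTC(X)-\MI(X;U)+\sum_{j=1}^n\MI(X_j;U|X_{-j}),\label{eq:condDTC}\\
J(X|U)&=J(X)+\MI(X;U)-2\,\E_S\,\MI(X_S;U),\label{eq:condJ}
\end{align}
where $\E_S$ denotes the average over all subsets $S$ of $\{1,\ldots,n\}$. Applying \eqref{eq:DTC} with $m$ the product of the marginals shows that $F=\TC+\DTC$.

\begin{lemma}\label{lem:envelope}
Let $\Phi$ be continuous on $\PP(\X)$ and let $\alpha>0$. Every $\mu\in\PP(\X)$ has a finitely-valued decomposition $\eta$ with the following two properties.
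\begin{itemize}
\item[(i)] $\E\,\Phi(\eta)+\alpha\,\E H(\eta|\mu)\leq\Phi(\mu)$.
\item[(ii)] If the law of $X$ is one of the values of $\eta$, then $\Phi(X)\leq\Phi(X|U)+\alpha\,\MI(X;U)$ for every finitely-valued random variable $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathsf S$ be the Shannon entropy and set $G=\Phi-\alpha\mathsf S$. The convex hull of the graph of $G$ is compact. Hence some finitely-valued decomposition $\eta$ of $\mu$ minimizes $\E\,G(\eta)$ among all such decompositions. We may assume that each of its values has positive probability.

Since $\E H(\eta|\mu)=\mathsf S(\mu)-\E\,\mathsf S(\eta)$, Item (i) is the inequality $\E\,G(\eta)\leq G(\mu)$. Likewise, Item (ii) is the inequality $G(X)\leq G(X|U)$. If it failed, splitting this value of $\eta$ according to $U$ would decrease $\E\,G(\eta)$.
\end{proof}

We will apply Item (ii) to the following test variables. Given $X$, let $U_i$ be drawn from the conditional law of $X_i$ given $X_{<i}$. Then $(X_{<i},U_i)$ has the law of $(X_{<i},X_i)$, and $U_i$ is independent of $X$ given $X_{<i}$. Therefore, for every $S\subset\{1,\ldots,n\}$,
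\begin{equation}\label{eq:test}
\MI(X;U_i)=\MI(X_i;X_{<i}),\qquad\MI(X_S;U_i)\geq\MI\big(X_i;X_{S\cap\{1,\ldots,i-1\}}\big).
\end{equation}
Recall also that $\TC(X)=\sum_i\MI(X_i;X_{<i})$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\textit{First step.}
We begin with the lower bounds. Let $\eta$ be any decomposition of $\mu$, and let $X$ be drawn from $\eta$. Then $\MI(X;\eta)=\E H(\eta|\mu)$. Applying \eqref{eq:condDTC} with $U=\eta$ gives
\[
\DTC(\mu)\leq\E H(\eta|\mu)+\E\,\DTC(\eta)\leq\E H(\eta|\mu)+\E F(\eta).
\]
Similarly, for every $S$,
\[
\MI(X_S;X_{S^c})\leq\MI(X_S;\eta)+\MI(X_S;X_{S^c}|\eta)\leq\E H(\eta|\mu)+\E\,\TC(\eta).
\]
This proves the left-hand inequalities in \eqref{eq:two1} and \eqref{eq:two2}.

\smallskip
\noindent\textit{Second step.}
Apply Lemma \ref{lem:envelope} with $\Phi=\DTC$ and $\alpha=1-\lambda$. We get a decomposition $\eta$ such that
\begin{equation}\label{eq:budget}
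\E\,\DTC(\eta)+(1-\lambda)\,\E H(\eta|\mu)\leq\DTC(\mu).
\end{equation}
Let $\zeta$ be a value of $\eta$ and let $X$ have law $\zeta$. By \eqref{eq:condDTC}, every finitely-valued $U$ satisfies
\begin{equation}\label{eq:ATmi}
\lambda\,\MI(X;U)\leq\sum_{j=1}^n\big(\MI(X;U)-\MI(X_{-j};U)\big).
\end{equation}

Let $\nu\ll\zeta$. For small $\ep>0$, write $\zeta=\ep\nu+(1-\ep)\zeta^\ep$, where $\zeta^\ep$ is a probability measure with $d\zeta^\ep/d\zeta=1+O(\ep)$. Let $U$ record from which of the two terms $X$ is drawn. Writing $\nu_{-j}$ and $\zeta_{-j}$ for the marginals in $x_{-j}$, we have
\[
\MI(X;U)=\ep H(\nu|\zeta)+O(\ep^2),\qquad\MI(X_{-j};U)=\ep H(\nu_{-j}|\zeta_{-j})+O(\ep^2).
\]
Dividing \eqref{eq:ATmi} by $\ep$ and letting $\ep\to0$ gives \eqref{eq:AT}, by the chain rule. Together with \eqref{eq:budget}, this proves the last assertion of the theorem.

\smallskip
\noindent\textit{Third step.}
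Keep the notation of the second step and take $U=U_i$ in \eqref{eq:ATmi}. By \eqref{eq:test}, the terms with $j\geq i$ vanish, and
\[
\lambda\,\MI(X_i;X_{<i})\leq\sum_{j<i}\MI\big(X_j;X_i\,\big|\,X_{\{1,\ldots,i-1\}\setminus\{j\}}\big).
\]
Sum over $i$. For fixed $j$, the terms on the right add up to $\MI(X_j;X_{>j}|X_{<j})$ by the chain rule. These quantities in turn add up to $\DTC(\zeta)$, since \eqref{eq:DTC} shows that $\DTC$ does not depend on the order of the coordinates. Hence $\lambda\,\TC(\zeta)\leq\DTC(\zeta)$.

For $\lambda=1/2$ this gives $F(\eta)\leq3\,\DTC(\eta)$. By \eqref{eq:budget},
\[
\E\big[H(\eta|\mu)+F(\eta)\big]\leq3\,\E\Big[\frac12H(\eta|\mu)+\DTC(\eta)\Big]\leq3\,\DTC(\mu),
\]
which completes the proof of \eqref{eq:two1}.

\smallskip
\noindent\textit{Fourth step.}
Finally, apply Lemma \ref{lem:envelope} with $\Phi=J$ and $\alpha=1/3$, and let the law of $X$ be a value of the resulting decomposition $\eta$. By \eqref{eq:condJ}, every finitely-valued $U$ satisfies $\E_S\,\MI(X_S;U)\leq\frac23\MI(X;U)$. Taking $U=U_i$ and using \eqref{eq:test} gives
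\[
b_i:=\E_S\,\MI\big(X_i;X_{S\cap\{1,\ldots,i-1\}}\big)\leq\frac23\,\MI(X_i;X_{<i}).
\]
The event $\{i\in S\}$ has probability $1/2$ and is independent of $S\cap\{1,\ldots,i-1\}$. So the chain rule gives $\E_S\,\TC(X_S)=\frac12\sum_ib_i$. Since $\MI(X_S;X_{S^c})=\TC(X)-\TC(X_S)-\TC(X_{S^c})$, we obtain
\[
J(X)=\TC(X)-\sum_{i=1}^nb_i\geq\frac13\,\TC(X).
\]
By Item (i) of Lemma \ref{lem:envelope},
\[
\E\big[H(\eta|\mu)+\TC(\eta)\big]\leq3\,\E\Big[\frac13H(\eta|\mu)+J(\eta)\Big]\leq3\,J(\mu),
\]
which completes the proof of \eqref{eq:two2}.
\end{proof}

\end{document}
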